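# Suter's parametrization for all graded Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suter parametrized the abelian ideals of a Borel subalgebra of a simple Lie algebra by long positive roots and parabolic cosets. We extend this to the Borel-stable abelian subspaces of the degree-one part of any symmetrizable Kac–Moody algebra, graded by arbitrary nonnegative degrees of the simple roots. This covers every $\mathbb Z$-grading and every finite-order automorphism of a simple Lie algebra. Without case analysis, we obtain the dimensions, the inclusion order, the maximal elements, and a generalization of the Frobenius coordinates of a partition. As an application, we determine the largest dimension of an abelian subspace of $\mathfrak g_1$ for every automorphism of finite order.

## 1. Setting and previous results

Let $L$ be a complex symmetrizable Kac–Moody algebra with Dynkin diagram $I$, Cartan subalgebra $\mathfrak h$, generators $e_i,f_i$, simple roots $\alpha_i$, real roots $\Phi$, and Weyl group $W$. For $K\subseteq I$, write $W_K$ and $\Phi_K$ for the corresponding subgroup and subsystem.

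Fix integers $d_i\ge0$ and $h\in\mathfrak h$ with $\langle\alpha_i,h\rangle=d_i$. The degree $d(\gamma)=\langle\gamma,h\rangle$ defines a grading $L=\bigoplus L_n$. Put
$$I_n=\{i:d_i=n\},\qquad W_0=W_{I_0},\qquad \Phi_0=\Phi_{I_0}.$$
Let $\mathfrak b$ be the Borel subalgebra of $L_0$ generated by $\mathfrak h$ and the $f_i$ with $i\in I_0$. We study the poset
$$\mathrm{Ab}=\{\mathfrak a\subseteq L_1:\ [\mathfrak b,\mathfrak a]\subseteq\mathfrak a,\ [\mathfrak a,\mathfrak a]=0\}.$$

Finite type gives the $\mathbb Z$-gradings of semisimple Lie algebras. Affine type $X_N^{(k)}$, with coprime $d_i$, gives all finite-order automorphisms of the simple Lie algebra $\mathfrak g$ of type $X_N$ [Ka, Theorems 8.5, 8.6]. The order is $m=k\,d(\delta)$, where $\delta$ is the basic imaginary root. Then $\mathrm{Ab}$ is the set of abelian subspaces of the eigenspace $\mathfrak g_1$ stable under a Borel subalgebra of $\mathfrak g_0$. For $m=1$ these are the abelian ideals of a Borel subalgebra of $\mathfrak g$.

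The best previous results known to me are the following.

* **Order 1.** Peterson showed that there are $2^{\operatorname{rk}\mathfrak g}$ abelian ideals [Ko]. Suter's main theorem [Su] is a bijection
$$\mathrm{Ab}\setminus\{0\}\ \longleftrightarrow\coprod_{\varphi\text{ long positive}}W_{\perp\varphi}\backslash\widehat W_{\perp\varphi}.\tag{S}$$
The two groups are generated by the finite, respectively affine, simple reflections in roots orthogonal to $\varphi$. The maximal ideals correspond to the long simple roots. See also Panyushev [P1] and Cellini–Papi [CP].
* **Order 2.** Cellini, Möseneder Frajria and Papi [CMP] identified $\mathrm{Ab}$ with the alcoves of a polytope and counted them. With Pasquali [CMPP], they described the subposets lying along certain walls, parametrized the maximal elements, and found their dimensions.
* **Finite type.** Robles [Ro] identified the Schubert varieties that are variations of Hodge structure. They correspond to the members of $\mathrm{Ab}$. Panyushev [P2] found the largest dimension of an abelian subspace of $L_1$ for all gradings defined by one simple root.
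* **General type.** The Weyl group elements involved are Peterson's dominant minuscule elements, for the transposed Cartan matrix. Proctor [Pr] and Stembridge [St] classified their heaps by lists of irreducible families and a gluing operation.

To my knowledge, no parametrization of all of $\mathrm{Ab}$ of the form (S) was known for general gradings, even for general involutions.

## 2. Results

For $w\in W$, put
$$\operatorname{Inv}(w)=\Phi^+\cap w\Phi^-,\qquad \mathfrak a(w)=\bigoplus_{\gamma\in\operatorname{Inv}(w)}L_\gamma .$$
Roots and coroots are ordered coefficientwise, and $\operatorname{ht}$ denotes the sum of the coefficients. Two subsets of $I$ are *separated* if they are disjoint and no edge joins them.

A **hook with base** $r\in I_1$ is a root $\beta\in W_0\alpha_r$ such that
$$\langle\gamma,\beta^\vee\rangle\le1\quad\text{for all }\gamma\in\Phi_0^+.$$
Let $u_\beta$ be the shortest element of $W_0$ with $u_\beta\beta=\alpha_r$, and put $w_\beta=s_ru_\beta$. Let $J(\beta)$ be the connected component of $r$ in $\{i:\alpha_i\perp\beta\}$. It is empty if $\alpha_r\not\perp\beta$.

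A **frame** is a possibly empty set $B$ of hooks with pairwise separated supports. Put
$$w_B=\prod_{\beta\in B}w_\beta,\qquad B^\vee=\sum_{\beta\in B}\beta^\vee,\qquad J(B)=\bigcup_{\beta\in B}J(\beta).$$
Finally, let $D_J$ be the set of shortest representatives of $W_{J\cap I_0}\backslash W_J$.

**Theorem A (parametrization).** *There are finitely many frames, and every $J(B)$ is of finite type. The map*
$$\coprod_{B\text{ frame}}D_{J(B)}\longrightarrow\mathrm{Ab},\qquad (B,v)\longmapsto\mathfrak a(w_Bv)$$
*is a bijection, and $\dim\mathfrak a(w_Bv)=\operatorname{ht}B^\vee+\ell(v)$. In terms of Poincaré polynomials,*
$$\sum_{\mathfrak a\in\mathrm{Ab}}t^{\dim\mathfrak a}=\sum_Bt^{\operatorname{ht}B^\vee}\frac{W_{J(B)}(t)}{W_{J(B)\cap I_0}(t)}.$$

Suter's theorem is the case $m=1$. There $I_1=\{0\}$, and $W_0\alpha_0$ consists of the roots $\delta-\varphi$ with $\varphi$ long. The hook condition says that $\varphi>0$, and a nonempty frame is a single hook. The element $u_\beta$ is the shortest one sending $\varphi$ to the highest root, and $D_{J(\beta)}$ represents $W_{\perp\varphi}\backslash\widehat W_{\perp\varphi}$.

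The next theorem eliminates the cosets. Call a set of hooks a **nest** if, of any two distinct members, one is orthogonal to every simple root in the support of the other. The members with base $r$ will be seen to form a chain $\beta_{r,1},\beta_{r,2},\dots$ with strictly decreasing supports.

**Theorem B (Frobenius coordinates).** *The map*
$$N\longmapsto\mathfrak a_N=\mathfrak a\Big(\prod_r w_{\beta_{r,1}}w_{\beta_{r,2}}\cdots\Big)$$
*is a bijection from nests to $\mathrm{Ab}$, and $\dim\mathfrak a_N=\sum_{\beta\in N}\operatorname{ht}\beta^\vee$. Moreover, $\mathfrak a_N\subseteq\mathfrak a_{N'}$ if and only if, whenever $\beta_{r,j}$ exists, $\beta'_{r,j}$ exists and $\beta_{r,j}\le\beta'_{r,j}$.*

For abelian ideals in type $A$, this is the decomposition of a Young diagram into diagonal hooks, which appears in [P1] and [Su]. Suter suggested that there is a general "shell-like structure", and Theorem B provides one.

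**Theorem C (maximal elements).** *The subspace $\mathfrak a(w_Bv)$ is maximal in $\mathrm{Ab}$ if and only if both of the following hold:*

1. *$v$ is the longest element of $D_{J(B)}$;*
2. *every node $i$ with $d_i-\langle\alpha_i,B^\vee\rangle=1$ lies in $J(B)$ or is adjacent to it.*

*The largest dimension of an abelian subspace of $L_1$, stable or not, is*
$$\max_B\Big(\operatorname{ht}B^\vee+|\Phi^+_{J(B)}|-|\Phi^+_{J(B)\cap I_0}|\Big).$$

In finite and affine type, *long* means real and of maximal length.

**Theorem D.** *Let $L$ be simple of finite type, or affine with $m\ge2$.*

1. *Every long root of degree $1$ is a hook.*
2. *Suppose that $[L_1,L_1]$ is an irreducible $L_0$-module whose lowest weight $\mu$ is a long root. Then the maximal members of $\mathrm{Ab}$ are in canonical bijection with the long simple roots in $\operatorname{supp}\mu$.*

Thus for $\mathfrak g$ of type $ADE$, with a $\mathbb Z$-grading or a nontrivial inner automorphism, the hooks are just the weights of $\mathfrak g_1$. Section 7 gives the application to maximal dimensions.

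## 3. Preliminaries

The facts in this section are essentially known; see [Ko], [CMP], [Ro] and [St]. We prove them in the generality needed. Put
$$M=\{w\in W:\ d(\gamma)=1\text{ for all }\gamma\in\operatorname{Inv}(w)\}.$$
Write $w\le w'$ if a reduced word for $w$ is a prefix of one for $w'$. This is equivalent to $\operatorname{Inv}(w)\subseteq\operatorname{Inv}(w')$.

**Lemma 1.** *The map $w\mapsto\mathfrak a(w)$ is a poset isomorphism from $M$ onto the set of finite-dimensional members of $\mathrm{Ab}$.*

*Proof.* Let $w\in M$. Then $\mathfrak a(w)=\mathfrak n^+\cap w\mathfrak n^-$ is a subalgebra contained in $L_1$, so it is abelian. For $i\in I_0$ we have $\alpha_i\notin\operatorname{Inv}(w)$, so $f_i\in w\mathfrak n^-$. Hence
$$[f_i,\mathfrak a(w)]\subseteq L_1\cap w\mathfrak n^-=\mathfrak a(w).$$

For the converse, use the standard Hermitian form on $L$. It is positive definite on $\mathfrak n^+$, distinct root spaces are orthogonal, and $\operatorname{ad}e_i$ is adjoint to $\operatorname{ad}f_i$ [Ka, §2.7, Theorem 11.7].

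*Claim.* Let $\mathfrak a\subseteq\mathfrak n^+$ be a finite-dimensional $\mathfrak h$-stable subalgebra whose orthogonal complement $\mathfrak c$ in $\mathfrak n^+$ is a subalgebra. Then $\mathfrak a=\mathfrak a(w)$ for some $w\in W$.

We use induction on $\dim\mathfrak a$. If $\mathfrak a\ne0$, some generator $e_i$ is not in $\mathfrak c$. Since $\dim L_{\alpha_i}=1$, it lies in $\mathfrak a$. Let $\mathfrak n_i$ be the sum of the other positive root spaces. It is stable under $\operatorname{ad}e_i$ and $\operatorname{ad}f_i$. The standard lift $\tau$ of $s_i$ comes from $SU(2)$, so it acts unitarily on $\mathfrak n_i$.

The subalgebra $\mathfrak a'=\mathfrak a\cap\mathfrak n_i$ is stable under $\operatorname{ad}e_i$, so its complement $\mathfrak c$ in $\mathfrak n_i$ is stable under $\operatorname{ad}f_i$. Therefore $\tau\mathfrak a'$ and $\tau(\mathfrak c\oplus\mathbb Cf_i)$ are orthogonal complementary subalgebras of $\mathfrak n^+$. By induction $\tau\mathfrak a'=\mathfrak a(w')$, with $\alpha_i\notin\operatorname{Inv}(w')$. Thus $\mathfrak a=\mathfrak a(s_iw')$, proving the claim.

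Now let $\mathfrak a\in\mathrm{Ab}$ be finite-dimensional. Its complement is $(\mathfrak n^+\cap L_0)\oplus\mathfrak c_1\oplus L_{\ge2}$, where $\mathfrak c_1\subseteq L_1$. By adjointness, $\mathfrak c_1$ is stable under $\operatorname{ad}e_i$ for $i\in I_0$. So the complement is a subalgebra, and the claim applies. ∎

Put $c(w)=h-w^{-1}h$. Then
$$d(w\alpha_i)=d_i-\langle\alpha_i,c(w)\rangle.\tag{1}$$

**Lemma 2.** *Let $w,w'\in M$.*

(a) *Every prefix of $w$ is in $M$. The element $ws_i$ is in $M$ and longer than $w$ if and only if $d(w\alpha_i)=1$. The vector $c(w)$ is the sum of the $\alpha_i^\vee$ over the letters of a reduced word for $w$. In particular, $\ell(w)=\operatorname{ht}c(w)$ and $\operatorname{supp}w=\operatorname{supp}c(w)$.*

(b) *$(\gamma,\gamma')\ge0$ for all $\gamma,\gamma'\in\operatorname{Inv}(w)$.*

(c) *$w\le w'$ if and only if $c(w)\le c(w')$.*

(d) *The map $w\mapsto w^{-1}h$ is a bijection from $M$ onto*
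$$\{x\in Wh:\ \langle\gamma,x\rangle\ge-1\text{ for all }\gamma\in\Phi^+\}.$$
*Its inverse sends $x$ to the shortest $w$ with $wx=h$.*

*Proof.* (a) If $w\alpha_i>0$, then $\operatorname{Inv}(ws_i)=\operatorname{Inv}(w)\cup\{w\alpha_i\}$. Also $c(ws_i)=c(w)+d(w\alpha_i)\alpha_i^\vee$. The assertions follow.

(b) Otherwise $s_\gamma\gamma'=\gamma'+n\gamma$ with $n\ge1$. This is an inversion of $w$ of degree greater than $1$.

(c) One direction follows from (a). Suppose $c(w)\le c(w')$, and let $y$ be a maximal common prefix of $w$ and $w'$. If $y\ne w$, choose $i$ with $y<ys_i\le w$. Then $s_i$ occurs in a reduced word for $y^{-1}w'$. Let $z$ be the part before its first occurrence. We have $d(y\alpha_i)=1=d(yz\alpha_i)$, so by (1) no letter of $z$ is adjacent to $i$. Hence $s_i$ commutes with $z$ and $ys_i\le w'$, a contradiction.

(d) The stabilizer of $h$ is $W_0$. An element $w$ is shortest in $W_0w$ exactly when it has no inversion of degree $0$. For such $w$, the negative values of $\langle\gamma,w^{-1}h\rangle$ on $\Phi^+$ are the numbers $-d(\eta)$ with $\eta\in\operatorname{Inv}(w)$. ∎

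The same proof applies with $(W,h)$ replaced by $(W_K,y)$, whenever $\langle\alpha_i,y\rangle\in\mathbb Z_{\ge0}$ for all $i\in K$. We denote the corresponding set by $M(K,y)$.

For $r\in I_1$, put $M_r=M\cap W_{I_0\cup\{r\}}$.

**Lemma 3.** *If $1\ne w\in M_r$, then $\operatorname{supp}w$ is connected, $\alpha_r\in\operatorname{Inv}(w)$, and no simple root in $\operatorname{supp}w$ is longer than $\alpha_r$.*

*The elements of $M$ are exactly the products $w=\prod_{r\in I_1}w_r$ with $w_r\in M_r$ and pairwise separated supports. The factors are unique, and $\operatorname{Inv}(w)=\coprod\operatorname{Inv}(w_r)$.*

*Proof.* Read a reduced word for $w\in M$ from the left. When a letter $i$ first appears, (1) gives
$$1=d_i+\sum_j|\langle\alpha_i,\alpha_j^\vee\rangle|,$$
where $j$ runs over the earlier letters with multiplicity. There are two possibilities.

* $d_i=1$ and no neighbour of $i$ has appeared. Then $i$ starts a new component of the support.
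* $d_i=0$, exactly one neighbour $j$ has appeared, and $\langle\alpha_i,\alpha_j^\vee\rangle=-1$. Then $i$ joins exactly one component, and $\alpha_i$ is no longer than $\alpha_j$.

So components never merge. Each has exactly one node outside $I_0$, which lies in $I_1$, appears first, and has maximal length in the component. Conversely, elements with separated supports commute, and the inversion set of their product is the union of their inversion sets. ∎

## 4. Proof of Theorem A

Fix $r\in I_1$. We sort the elements $w\ne1$ of $M_r$ by the root $-w^{-1}\alpha_r$. For $m=1$ this is equivalent to the invariant used by Panyushev [P1] and Suter [Su].

**Lemma 4.** *The map $\beta\mapsto u_\beta$ is a bijection from the hooks with base $r$ onto $M(I_0,-\alpha_r^\vee)$. For each such hook, $w_\beta\in M_r$ and $c(w_\beta)=\beta^\vee$.*

*Proof.* The vector $-\alpha_r^\vee$ is dominant for $I_0$. The hook condition says that $\langle\gamma,-\beta^\vee\rangle\ge-1$ on $\Phi_0^+$. So the first assertion is Lemma 2(d).

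For $\gamma\in\operatorname{Inv}(u_\beta)$ we then have $s_r\gamma=\gamma+\alpha_r$. Hence
$$\operatorname{Inv}(w_\beta)=\{\alpha_r\}\cup\big(\alpha_r+\operatorname{Inv}(u_\beta)\big),$$
and all these roots have degree $1$. Finally, $w_\beta^{-1}h=u_\beta^{-1}(h-\alpha_r^\vee)=h-\beta^\vee$. ∎

In affine type every proper subdiagram is of finite type. This fails in general, and the next lemma replaces it.

**Lemma 5.** *Let $\beta$ be a hook with base $r$, and put $J=J(\beta)$. Then $J\subsetneq\operatorname{supp}\beta$, the diagram $J$ is of finite type, and every root in $\Phi_J^+$ has degree $0$ or $1$. Consequently $D_J=M\cap W_J$.*

*Proof.* We may assume $J\ne\varnothing$. A simple root outside $\operatorname{supp}\beta$ but adjacent to it pairs negatively with $\beta$. Since $J$ is connected and contains $r$, it lies in $\operatorname{supp}\beta\subseteq I_0\cup\{r\}$. It is a proper subset of $\operatorname{supp}\beta$ because $(\beta,\beta)>0$.

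Let $b$ be the part of $\beta^\vee$ supported on $J$. All its coefficients on $J$ are positive. For $i\in J$,
$$\langle\alpha_i,b\rangle=-\langle\alpha_i,\beta^\vee-b\rangle\ge0.$$
Since $\operatorname{supp}\beta$ is connected, the inequality is strict for some $i$. An indecomposable generalized Cartan matrix admitting such a vector is of finite type [Ka, Theorem 4.3].

In a finite irreducible root system, every nonzero dominant element of the root lattice is at least the dominant short root. Indeed, the irreducible module with that highest weight has $0$ as a weight. It therefore has a root, and so a dominant root, as a weight.

Applied to the coroots of $J$, this gives $b\ge\theta_J^\vee$, where $\theta_J$ is the highest root. The coefficient of $\alpha_r^\vee$ in $b$ is $1$, so its coefficient in $\theta_J^\vee$ is $1$. By Lemma 3 applied to $w_\beta$, the root $\alpha_r$ is long in $\Phi_J$. Hence the coefficient of $\alpha_r$ in $\theta_J$ is also $1$, that is, $d(\theta_J)=1$.

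The last assertion follows because $D_J$ consists of the elements of $W_J$ with no inversion of degree $0$. ∎

**Proposition 6.** *The map $(\beta,v)\mapsto w_\beta v$ is a bijection*
$$\{(\beta,v):\ \beta\text{ a hook with base }r,\ v\in D_{J(\beta)}\}\longrightarrow M_r\setminus\{1\}.$$
*Moreover, $c(w_\beta v)=\beta^\vee+c(v)$ and $\operatorname{supp}(w_\beta v)=\operatorname{supp}\beta$.*

*Proof.* **The map is well defined.** Let $\gamma\in\operatorname{Inv}(v)$. It has degree $1$ by Lemma 5. Also $(u_\beta\gamma,\alpha_r)=(\gamma,\beta)=0$, so $w_\beta\gamma=u_\beta\gamma$ has degree $1$. Applying Lemma 2(a) along a reduced word for $v$ gives $w_\beta v\in M_r$ and the formula for $c$. The support is $\operatorname{supp}\beta$ by Lemma 5.

**Injectivity.** Since $v$ fixes $\beta$,
$$(w_\beta v)^{-1}\alpha_r=-\beta.\tag{2}$$
So the product determines $\beta$, and then $v$.

**Surjectivity.** The image contains $s_r=w_{\alpha_r}$. By induction on length, it suffices to treat an element $ws_i\in M_r$ longer than $w=w_\beta v$.

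Put $\eta=w\alpha_i$. By (2),
$$\varepsilon:=\langle\eta,\alpha_r^\vee\rangle=-\langle\alpha_i,\beta^\vee\rangle .$$
The roots $\eta$ and $\alpha_r$ are distinct inversions of $ws_i$. Lemma 2(b) gives $\varepsilon\ge0$. The root $s_r\eta$ is positive of degree $1-\varepsilon$, so $\varepsilon\le1$. From (1) and the formula for $c(w)$ we get
$$1=d(\eta)=\varepsilon+d(v\alpha_i).$$

*Case $\varepsilon=0$.* Then $\alpha_i\perp\beta$ and $d(v\alpha_i)=1$, so $v<vs_i\in M_r$. By Lemma 3, the support of $vs_i$ is connected and contains $r$. All its simple roots are orthogonal to $\beta$, so it lies in $J(\beta)$. Thus $ws_i$ is the image of $(\beta,vs_i)$.

*Case $\varepsilon=1$.* Then $i\notin J(\beta)$, so $i\notin\operatorname{supp}v$. In the equation
$$0=d(v\alpha_i)=d_i+\big(-\langle\alpha_i,c(v)\rangle\big)$$
both summands are nonnegative. Hence $i\in I_0$, and $i$ is not adjacent to $\operatorname{supp}v$. In particular, $s_i$ commutes with $v$.

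Next, $\langle u_\beta\alpha_i,-\alpha_r^\vee\rangle=\varepsilon=1$, so $u_\beta s_i\in M(I_0,-\alpha_r^\vee)$. By Lemma 4, $\beta'=s_i\beta$ is a hook with $w_{\beta'}=w_\beta s_i$. Note that $\beta'>\beta$.

The simple roots in $\operatorname{supp}v$ are orthogonal to both $\beta$ and $\alpha_i$, hence to $\beta'$. This support is empty, or is connected and contains $r$. So it lies in $J(\beta')$, and $ws_i$ is the image of $(\beta',v)$. ∎

*Proof of Theorem A.* Lemma 3 and Proposition 6 show that $(B,v)\mapsto w_Bv$ is a bijection onto $M$, with
$$c(w_Bv)=B^\vee+c(v).\tag{3}$$
Taking heights gives the dimension formula.

The set $M$ is finite, by induction on $|I|$. Indeed, Lemma 4 identifies the hooks with a given base with the analogous set for a smaller diagram, and each $D_{J(B)}$ is finite by Lemma 5.

Finally, let $\mathfrak a\in\mathrm{Ab}$. Its part of root height at most $n$ is a finite-dimensional member of $\mathrm{Ab}$. By Lemma 1 there are only finitely many such members. So $\mathfrak a$ is itself finite-dimensional, and Lemma 1 completes the proof. ∎

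## 5. Proofs of Theorems B and C

*Proof of Theorem B.* For hooks $\beta$ and $\gamma$, write $\beta\succ\gamma$ if $\beta$ is orthogonal to every simple root in $\operatorname{supp}\gamma$.

If the bases are equal, this means $\operatorname{supp}\gamma\subseteq J(\beta)$. By Lemma 5, $\succ$ is then a strict partial order along which supports strictly decrease.

If the bases differ, then $\beta\succ\gamma$ holds exactly when the supports are separated. Indeed, $\operatorname{supp}\gamma$ is connected and is not contained in $\operatorname{supp}\beta$. If the supports are not separated, some node of $\operatorname{supp}\gamma\setminus\operatorname{supp}\beta$ is adjacent to $\operatorname{supp}\beta$, and its simple root pairs negatively with $\beta$.

So a nest consists of one possibly empty $\succ$-chain for each base, with the first members forming a frame.

In Proposition 6, the factor $v$ is an arbitrary element of $M_r$ supported in $J(\beta)$. If $v\ne1$, write $v=w_\gamma v'$ by the same proposition. The support condition becomes $\beta\succ\gamma$. Iterating, we obtain a bijection between $M_r$ and the $\succ$-chains with base $r$. Lemma 3 now gives the stated bijection, with
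$$c(w)=\sum_{\beta\in N}\beta^\vee .$$
This proves the dimension formula.

Hooks with the same base have the same length, so for them $\beta\le\beta'$ is equivalent to $\beta^\vee\le\beta'^\vee$. The stated inequalities therefore imply $c(w)\le c(w')$, and Lemma 2(c) gives the inclusion.

Conversely, $w\le w'$ implies $w_r\le w'_r$ for every $r$. The two cases in Proposition 6 show that each upward step in $M_r\setminus\{1\}$ increases either $v$ or $\beta$ and fixes the other. So $w_\beta v\le w_{\beta'}v'$ implies $\beta\le\beta'$ and $v\le v'$. Induction along the chain finishes the proof. ∎

*Proof of Theorem C.* Put $J=J(B)$. The set $D_J$ has a greatest element, whose inversions are all the roots of degree $1$ in $\Phi_J$. Its length is $|\Phi_J^+|-|\Phi_{J\cap I_0}^+|$ and its support is $J$. Condition 1 is clearly necessary, so let $v$ be this element and put $w=w_Bv$.

By Lemma 2(a), $w$ is maximal if and only if no $i$ has $d(w\alpha_i)=1$. By (1) and (3),
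$$d(w\alpha_i)=d_i-\langle\alpha_i,B^\vee\rangle-\langle\alpha_i,c(v)\rangle .$$
There are three kinds of nodes.

* If $i\in J$, this number is $d(v\alpha_i)$. It is not $1$, since $v$ is maximal in $M\cap W_J$.
* Suppose $i\notin J$ is adjacent to $J(\beta)$ for some $\beta\in B$, and suppose $d(w\alpha_i)=1$. By (2) and Lemma 2(b), $\langle\alpha_i,\beta^\vee\rangle\le0$. This pairing is nonzero because $i\notin J(\beta)$. The other hooks of $B$ do not have $i$ in their supports, so they pair nonpositively with $\alpha_i$. Also $\langle\alpha_i,c(v)\rangle\le-1$. Hence $d(w\alpha_i)\ge2$, a contradiction.
* For every other $i$, the number is $d_i-\langle\alpha_i,B^\vee\rangle$.

This proves the criterion.

For the dimension statement, take an abelian subspace of $L_1$ of finite dimension $q$. It lies in the finite-dimensional space $V\subseteq L_1$ of root height at most $n$, for some $n$. The torus and the automorphisms $\exp(t\operatorname{ad}f_i)$, $i\in I_0$, generate a connected solvable subgroup of $GL(V)$. This group preserves the nonempty projective variety of abelian $q$-planes in $V$. By Borel's fixed point theorem, $\mathrm{Ab}$ has a member of dimension $q$. Now apply Theorem A. ∎

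## 6. Proof of Theorem D

We first show:
$$\text{if }\beta\text{ is long},\ \gamma\in\Phi,\ \text{and }d(\beta)-d(\gamma)=1,\ \text{then }\langle\gamma,\beta^\vee\rangle\le1.\tag{4}$$
Otherwise $|\beta-\gamma|^2\le|\gamma|^2-|\beta|^2\le0$. This is impossible in finite type. In affine type it forces $\gamma$ to be long and $\beta-\gamma\in\mathbb R\delta$. Two such long roots differ by an integer multiple of $k\delta$ [Ka, Proposition 6.3]. Since $d(k\delta)=m\ge2$, this is a contradiction.

**Part 1.** Let $\beta$ be long of degree $1$, and let $r$ be the node of $I_1$ in its support. Choose $\beta'\in W_0\beta$ of least height. Then $\langle\alpha_i,\beta'^\vee\rangle\le0$ for $i\in I_0$, so
$$2=\langle\beta',\beta'^\vee\rangle\le\langle\alpha_r,\beta'^\vee\rangle\le\langle\beta',\alpha_r^\vee\rangle .$$
Thus $s_r\beta'$ has negative degree, which forces $\beta'=\alpha_r$. The hook inequality follows from (4).

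**Part 2.** Write $\mu=\sum\mu_i\alpha_i$ and $K=\operatorname{supp}\mu$. Since $\mu$ is a sum of two roots of degree $1$, we have $K\subseteq I_0\cup I_1$. For every $i\in K$,
$$\langle\alpha_i,\mu^\vee\rangle\le d_i .$$
For $i\in I_0$ this holds because $\mu$ is a lowest weight, and for $i\in I_1$ it follows from (4). Multiplying by $\mu_i$ and summing gives $2$ on both sides. Therefore
$$\langle\alpha_i,\mu^\vee\rangle=d_i\qquad(i\in K).\tag{5}$$
By [Ka, Theorem 4.3], $K$ is of finite type. The root $\mu$ is long and dominant for $K$, so it is the highest root of $K$.

By (5), $M\cap W_K=M(K,\mu^\vee)$. Lemma 2(d) shows that $w\mapsto\varphi=w^{-1}\mu$ is a bijection from this set onto the long positive roots of $\Phi_K$. Such a $w$ is maximal in $M\cap W_K$ exactly when no $i\in K$ has $\langle\alpha_i,\varphi^\vee\rangle=1$. For a long positive root, this means that $\varphi$ is simple.

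It remains to pass from $K$ to $I$. Let $V_K$ be the sum of the root spaces of degree $1$ supported in $K$. It is $\mathfrak b$-stable, and the members of $\mathrm{Ab}$ inside it correspond to $M\cap W_K$.

Let $\mathfrak a\subseteq L_1$ be any $\mathfrak b$-stable subspace. If $[\mathfrak a,\mathfrak a]\ne0$, then by irreducibility it contains the lowest weight line $L_\mu$. Only $\mathfrak a\cap V_K$ contributes to that weight. Hence $\mathfrak a$ is abelian if and only if $\mathfrak a\cap V_K$ is abelian.

For $\mathfrak a'\in\mathrm{Ab}$ contained in $V_K$, let $E(\mathfrak a')$ be the sum of all $\mathfrak b$-stable $\mathfrak a\subseteq L_1$ with $\mathfrak a\cap V_K\subseteq\mathfrak a'$. These spaces are graded by roots, so $E(\mathfrak a')\cap V_K=\mathfrak a'$. Thus $E(\mathfrak a')\in\mathrm{Ab}$. The map $E$ preserves inclusions, and $\mathfrak a\subseteq E(\mathfrak a\cap V_K)$ for all $\mathfrak a\in\mathrm{Ab}$. Consequently, $E$ and intersection with $V_K$ are inverse bijections on maximal elements. ∎

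## 7. Maximal dimensions for automorphisms of finite order

For $T\subseteq I$, let $\kappa(T)$ be the largest length of an element of $M\cap W_T$. By Theorem C, $\kappa(I)$ is the largest dimension of an abelian subspace of $L_1$.

**Theorem E.** *We have*
$$\kappa(I)=\max\sum_{r\in S}\kappa(T_r),$$
*where $S\subseteq I_1$ and the $T_r$ are pairwise separated connected sets with $r\in T_r\subseteq I_0\cup\{r\}$.*

*For an automorphism of order $m\ge3$ of a simple Lie algebra, only diagrams $T_r$ of finite type are needed, except possibly in the following twelve cases. For these the answer is given in the table, where $\mathfrak g_1$ is written up to duals.*

| Type | $m$ | $\mathfrak g_1$ | Size of $\mathrm{Ab}$ | Maximal members | $\kappa(I)$ |
|---|---|---|---|---|---|
| $E_6^{(1)}$ | 3 | $\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3$ | 58 | 4 | 9 |
| $E_7^{(1)}$ | 4 | $\mathbb C^2\otimes\mathbb C^4\otimes\mathbb C^4$ | 98 | 4 | 16 |
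| $E_8^{(1)}$ | 6 | $\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^6$ | 120 | 4 | 18 |
| $E_7^{(1)}$ | 3 | $\mathbb C^3\otimes\Lambda^2\mathbb C^6$ | 118 | 5 | 15 |
| $E_8^{(1)}$ | 4 | $\mathbb C^2\otimes\Lambda^2\mathbb C^8$ | 184 | 5 | 28 |
| $E_8^{(1)}$ | 5 | $\mathbb C^5\otimes\Lambda^2\mathbb C^5$ | 211 | 5 | 20 |
| $E_8^{(1)}$ | 4 | $\mathbb C^4\otimes\mathbf{16}$ | 261 | 6 | 20 |
| $E_8^{(1)}$ | 3 | $\mathbb C^3\otimes\mathbf{27}$ | 253 | 7 | 27 |
| $E_8^{(1)}$ | 3 | $\Lambda^3\mathbb C^9$ | 240 | 6 | 28 |
| $F_4^{(1)}$ | 3 | $\mathbb C^3\otimes S^2\mathbb C^3$ | 14 | 2 | 6 |
| $E_6^{(2)}$ | 4 | $\mathbb C^2\otimes S^2\mathbb C^4$ | 20 | 2 | 10 |
| $D_4^{(3)}$ | 3 | $S^3\mathbb C^3$ | 4 | 1 | 3 |

The values $\kappa(T_r)$ in finite type are given in [P2], and the orders $m\le2$ are covered by [Su] and [CMPP]. So the largest dimension is now determined for every automorphism of finite order.

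*Proof.* The formula follows from Lemma 3. If two of the $d_i$ are nonzero, every $T_r$ is a proper subdiagram, hence of finite type. If only $d_r$ is nonzero and $\alpha_r$ is not long, Lemma 3 shows that all supports avoid the long nodes, so they are again proper.

In the remaining case $\alpha_r$ is long, $d_r=1$, and $m=ka_r$, where $\delta=\sum a_i\alpha_i$. The affine diagrams in [Ka, §4.8] give exactly the twelve cases with $ka_r\ge3$.

In these cases the hooks are the long roots of degree $1$. Each hook $\beta$ contributes $|D_{J(\beta)}|$ subspaces, and we call their largest dimension its *top*. If $J(\beta)$ is a path with $x$ nodes on one side of $r$ and $y$ on the other, of type $A$, then the contribution is $\binom{x+y+2}{x+1}$ and the top is $\operatorname{ht}\beta^\vee+(x+1)(y+1)$.

**Rows 1–3.** Here $r$ is the centre of a star with arms of $a-1$, $b-1$ and $c-1$ nodes. A hook $(i,j,l)$ is $\alpha_r$ plus the first $i-1$, $j-1$ and $l-1$ simple roots of the arms. It is orthogonal to $\alpha_r$ exactly when one coordinate, and only one, equals $1$. The hook $(i,j,1)$ contributes $\binom{i+j-2}{i-1}$ and has top $ij$. Summing gives
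$$|\mathrm{Ab}|=\tbinom{a+b}{a}+\tbinom{a+c}{a}+\tbinom{b+c}{b}+(a-1)(b-1)(c-1)-a-b-c-1$$
and $\kappa=\max(ab,ac,bc,a+b+c-2)$.

**Rows 4–8.** Here $\mathfrak g_1=\mathbb C^a\otimes U$. The node $r$ is joined to the end of a path of $a-1$ nodes, and to a node $r'$ of a diagram $\Sigma=A_{n-1}$, $D_5$ or $E_6$. The subdiagram $\Sigma\cup\{r\}$ is $D_n$, $E_6$ or $E_7$, with abelian degree-one part $U$. It contributes $2^{n-1}$, $27$ or $56$ subspaces, including $0$ and $U$.

For each $i=2,\dots,a$, there are $\dim U$ further hooks using exactly $i-1$ nodes of the path. Those orthogonal to $\alpha_r$ are the ones whose $\Sigma$-part is a hook $\gamma$ of $\Sigma$, graded by $r'$. For these, $J$ is a path formed by $i-2$ path nodes, the node $r$, and $p$ nodes of $\Sigma$. Pairing with the simple roots gives the following values of $(\operatorname{ht}\gamma,p)$.

* For $A_{n-1}$, where $r'=2$:
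  * $\gamma=\alpha_2+\dots+\alpha_{j+1}$ gives $(j,j-1)$, for $1\le j\le n-2$;
  * $\gamma=\alpha_1+\alpha_2$ gives $(2,1)$;
  * $\gamma=\alpha_1+\dots+\alpha_j$ gives $(j,0)$, for $3\le j\le n-1$.
* For $D_5$ and $E_6$, deleting $r'$ leaves $A_4$ and $D_5$ respectively. If $\gamma-\alpha_{r'}$ is a hook of this smaller diagram, add $(1,1)$ to its pair. The remaining $4$, respectively $6$, hooks have $p=0$ and height at most $7$, respectively $11$.

The index $i$ therefore contributes
$$\dim U+\sum_\gamma\Big(\tbinom{i+p}{p+1}-1\Big).$$
The five totals are
$$32+30+56,\qquad128+56,\qquad16+20+35+56+84,$$
$$27+36+71+127,\qquad56+63+134 .$$
The tops of the hooks just listed are $i+\operatorname{ht}\gamma+(i-1)(p+1)$. The other hooks with $i\ge2$ have $J=\varnothing$ and height at most $a+2n-4$, $a+10$ or $a+16$ respectively. Comparing these numbers with $\dim U$ gives $15,28,20,20,27$.

**Row 9.** The hooks are the triples $x<y<z$ in $\{1,\dots,9\}$, of height $x+y+z-5$. A triple is orthogonal to $\alpha_r$ exactly when $x\le3<y$. It is orthogonal to $\alpha_i$ exactly when it contains both or neither of $i$ and $i+1$. The node $r$ is adjacent to $3$.

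The triples with $x=1$ belong to the subdiagram $D_8$. Together with $0$ they give $128$ subspaces, of largest dimension $28$. For the other triples, $J$ is empty or a path ending at $r$, and $|D_J|$ equals:

* $y-2$ if $x=2$;
* $2$ if $x=3$ and $y\ge5$;
* $3$ for $(3,4,z)$ with $z\ge6$, and $4$ for $(3,4,5)$;
* $1$ if $x\ge4$.

Their tops are at most $19$. The total is $128+56+36+20=240$.

**Maximal members in rows 1–9.** All roots of degree $2$ are real, since $m\ge3$. The proof of (5) shows that each lowest weight of $[L_1,L_1]$ is the highest root of a subdiagram $K$, and that $r$ is the only node of $K$ not orthogonal to it. Each of the nine diagrams has exactly one such $K$. Its type is $D_4$ in rows 1–3, $D_5$ in rows 4–6, and $D_6$, $D_7$, $E_6$ in rows 7, 8, 9. Hence $[L_1,L_1]$ is irreducible, and Theorem D gives $|K|$ maximal members.

**Rows 10–11.** Here $\mathfrak g_1=\mathbb C^a\otimes S^2\mathbb C^n$. The coroot of a hook is $\alpha_r^\vee$ plus the first $i-1$ simple coroots on the long side and the first $j-1$ on the short side, with $i\le a$ and $j\le n$. The hooks with $i=1$ belong to the subdiagram $C_n$. Together with $0$ they give the $2^n$ stable subspaces of $S^2\mathbb C^n$. The other $(a-1)n$ hooks have $J=\varnothing$. The two maximal members have dimensions $n(n+1)/2$ and $a+n-1$.

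**Row 12.** There are three hooks, of coroot heights $1,2,3$. They form a chain in the root order, and all have $J=\varnothing$. ∎
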